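\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\malc}{\mathbin{\text{\textcircled{$\scriptstyle m$}}}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\Kad}{Ka\v{d}ourek}

\title[]{On the pseudovariety equation $\mathbf{PV}=\mathbf{J}\malc\mathbf{V}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auinger proved that the pseudovariety $\pv{CS}$ of finite completely simple semigroups is a solution of the equation $\pv{PV}=\pv J\malc\pv V$. We characterize the solutions among all pseudovarieties of finite semigroups. For a non-trivial pseudovariety of groups $\pv H$ it follows that $\pv H*\pv D$ is a solution if and only if $\pv H$ is arboreous, whereas for $2\le n<\infty$ the pseudovariety $\pv H*\pv D_n$ is a solution if and only if $\pv H$ consists of all finite groups.
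\end{abstract}
\maketitle

For a pseudovariety $\pv V$ of finite semigroups, let $\pv{PV}$ be the pseudovariety generated by the power semigroups of its members. The definition says little about the structure of the members of $\pv{PV}$, and it is useful to have a description by means of a Mal'cev product. The model is the theorem $\pv{PG}=\pv J\malc\pv G=\pv{BG}$, whose proof was completed by Henckell and Rhodes using work of Ash; see \cite[Section 4.17]{qtheory}. Following work of Steinberg and of \Kad\ \cite{kad12}, Auinger \cite{auinger} obtained its counterpart for completely simple semigroups:
\[\pv{PCS}=\pv J\malc\pv{CS}=\pv{BG}\malc\pv{RB}
=\pv{ER}\malc\pv{RZ}\cap\pv{EL}\malc\pv{LZ}=\pv{BG}*\pv{RZ}.\]
This raises the question of which pseudovarieties satisfy
\begin{equation}\label{eq}\pv{PV}=\pv J\malc\pv V.\tag{$\sharp$}\end{equation}

For pseudovarieties $\pv H$ of groups one has $\pv{PH}\subseteq\pv J*\pv H\subseteq\pv J\malc\pv H$. Auinger and Steinberg \cite{asgeometry,aspower} determined when each of these inclusions is an equality. By their results, $\pv H$ satisfies \eqref{eq} exactly if it is \emph{arboreous}, that is, if the Cayley graphs of its finitely generated free pro-$\pv H$ groups are tree-like. \Kad\ \cite{kad21} proved \eqref{eq} for the pseudovariety $\pv{CS}(\pv H)$ of completely simple semigroups with subgroups in $\pv H$, provided that $\pv H$ is locally extensible. Aperiodic solutions come from the work of Margolis and Pin \cite{mpJ} on $\pv J$ as a power pseudovariety.

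We shall solve \eqref{eq} without any hypothesis on $\pv V$ (Theorem~\ref{main}). Every solution other than the pseudovariety of all finite semigroups has a \emph{depth} $n\in\{0,1,\dots,\infty\}$. Groups have depth $0$ and $\pv{CS}$ has depth $1$. The non-aperiodic solutions of depth $n$ are described by two pseudoidentities and a geometric condition. Solutions exist at every depth, and in fact the whole of Auinger's chain extends:
\begin{align*}
\pv P(\pv G*\pv D_n)&=\pv J\malc(\pv G*\pv D_n)=\pv{BG}\malc(\pv K_n\vee\pv D_n)\\
&=\pv{ER}\malc\pv D_n\cap\pv{EL}\malc\pv K_n=\pv{BG}*\pv D_n.
\end{align*}
However, a solution of finite depth $n\ge2$ must contain all finite groups. For the pseudovariety $\pv G_p$ of $p$-groups, for instance, $\pv G_p*\pv D_n$ is a solution precisely when $n\in\{0,1,\infty\}$.

Section~\ref{prelim} introduces the conditions which occur in the theorem, together with the tools for its proof. Section~\ref{result} contains the theorem and its applications.

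\section{Preliminaries}\label{prelim}

\subsection{Definitions, notation}
We refer to \cite{almeida,qtheory,tilson} for background. We write $\pv S$, $\pv G$, $\pv J$, $\pv{RB}$ for the pseudovarieties of all finite semigroups, groups, $\JJ$-trivial semigroups and rectangular bands. The members of $\pv{ER}$ have no non-trivial right zero subsemigroups, $\pv{EL}$ is the dual, and $\pv{BG}=\pv{ER}\cap\pv{EL}$. A semigroup is in $\pv{LV}$ if its local monoids are in $\pv V$. It is in $\pv{DS}$ if its regular $\JJ$-classes are subsemigroups. A pseudovariety is contained in $\pv{DS}$ if and only if it does not contain the five-element Brandt semigroup $B_2$ \cite{margolis,almeida}.

The pseudovariety $\pv D_n$ is defined by $xz_1\cdots z_n=z_1\cdots z_n$ and $\pv K_n$ is its dual; thus $\pv D_1=\pv{RZ}$ and $\pv K_1=\pv{LZ}$. We let $\pv D_0$ be trivial and put $\pv D_\infty=\pv D=\bigcup_n\pv D_n$.

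Alphabets are finite. The elements of the free profinite semigroup $\Omega_A$ are \emph{pseudowords}, and those outside $A^+$ are \emph{infinite}. We write $u=_{\pv V}v$ if $\pv V$ satisfies $u=v$, and $c(u)$ for the set of letters of $u$. Factors may be empty where this makes sense. A letter occurs infinitely often in $u$ if and only if it occurs in an idempotent factor of $u$.

For infinite $u$, let $t_n(u)$ be the suffix of length $n$; for $n=\infty$ this is a left infinite word. Every sufficiently long word has a factor whose value in a given finite semigroup is idempotent. Hence, by compactness, finitely many pseudowords with the same $t_\infty$ have a common suffix $jq$ with $j$ idempotent.

By the theorem of Pin and Weil \cite{pinweil}, $\pv J\malc\pv V$ is defined by the pseudoidentities
\begin{equation}\label{pw}
(xy)^\om x=(xy)^\om=y(xy)^\om\qquad\text{where }x=_{\pv V}y=_{\pv V}x^2.
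\end{equation}
Replacing the pseudowords $x,y$ by $(xy)^\om x$ and $y(xy)^\om$ does not change the three terms, so we may take $x$ and $y$ infinite. Also, if $M\in\pv J\malc\pv V$ and $\alpha:\Omega_A\to M$ is a continuous homomorphism, then $\Omega_A$ has a finite quotient $N\in\pv V$ such that $\alpha$ maps the preimage of each idempotent of $N$ onto a $\JJ$-trivial semigroup.

We shall use Knast's theorem \cite{knast} in the following form. Let $\mathcal C$ be a finite quotient of the free category on a finite graph, and suppose that
\begin{equation}\label{knast}
(xy)^\om xt(st)^\om=(xy)^\om(st)^\om
\end{equation}
for all arrows $x,s:\rho\to\rho'$ and $y,t:\rho'\to\rho$ of $\mathcal C$. Then there is a $k$ such that coterminal paths with the same subsequences of at most $k$ edges are equal in $\mathcal C$.

\subsection{Pseudovarieties of local groups}
Let $\pv W\subseteq\pv{LG}$. The infinite pseudowords are mapped onto the minimal ideal $K$ of the free pro-$\pv W$ semigroup $F_{\pv W}(A)$. We use the following elementary facts without further mention. Let $\rho,\rho'\in K$ be $\LL$-related.
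\begin{itemize}
\item If $\rho s=\rho's$ then $\rho=\rho'$. If $\rho s=\rho$ then $\rho's=\rho'$.
\item An element $s\in K$ satisfies $\rho s=\rho$ if and only if it is an idempotent which is $\LL$-related to $\rho$.
\item Pseudowords with the same $t_\infty$ are $\LL$-related in $K$.
\end{itemize}
We say that $\pv W$ has \emph{right depth} $n\in\{0,1,\dots,\infty\}$ if, over every alphabet, infinite pseudowords $u,v$ are $\LL$-related in $K$ exactly when $t_n(u)=t_n(v)$. In that case $t_n(\rho)$ is defined for $\rho\in K$. \emph{Left depth} is defined dually, and $\pv W$ has \emph{depth} $n$ if it has left and right depth $n$. For example, $\pv H*\pv D_n$ has depth $n$ for every non-trivial pseudovariety of groups $\pv H$, and every pseudovariety between $\pv{RB}$ and $\pv{CS}$ has depth $1$.

Let $\Gamma=\Gamma_{\pv W}(A)$ be the profinite graph with vertex set $K$ and with an edge $(\rho,a)$ from $\rho$ to $\rho a$ for all $\rho\in K$, $a\in A$. It is the inverse limit of the graphs $\Gamma_N$ defined in the same way from the finite quotients $N$ of $F_{\pv W}(A)$. We denote a vertex and its image in $\Gamma_N$ by the same symbol.

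A closed subgraph $X$ is \emph{connected}, or \emph{strongly connected}, if all its images $X_N\subseteq\Gamma_N$ are. The empty graph counts as connected. By compactness, the intersection of closed subgraphs $X,Y$ is connected if and only if any two of its vertices lie in the same component of $X_N\cap Y_N$ for every $N$.

The path from $\rho$ labelled by a pseudoword $u$ spans the closed subgraph $[\rho,u]$ whose edges are the pairs $(\rho p,a)$ with $u=paq$. If $\rho u=\rho$ then $[\rho,u]$ is strongly connected. In a strongly connected closed subgraph any two vertices are joined by such a path, again by compactness.

The first geometric condition is the following.
\begin{itemize}
\item[(T1)] In every $\Gamma_{\pv W}(A)$, the intersection of two strongly connected closed subgraphs is connected.
\end{itemize}
Suppose now that $\pv W$ has depth $n$ with $1\le n<\infty$. The action on the $\LL$-classes of $K$ shows that $\pv D_n\subseteq\pv W$. Call $N$ \emph{admissible} if it maps canonically onto the free $\pv D_n$-semigroup on $A$. All sufficiently fine $N$ are admissible. An \emph{unfolding} is a finite strongly connected $A$-labelled graph $Z$ with a label preserving morphism to $\Gamma_N$, for some admissible $N$, under which distinct directed paths of length $n$ have distinct images. The second condition says that closed paths stay closed in unfoldings.
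\begin{itemize}
\item[(T2)] Let the infinite pseudoword $u$ fix a vertex $\rho$ of $\Gamma_{\pv W}(A)$. If $u$ labels a path in an unfolding from a vertex $\xi$ over $\rho$ to a vertex $\xi'$, then $\xi=\xi'$.
\end{itemize}
We call $\pv W$ \emph{arboreous of depth $n$} if it has depth $n$ and satisfies (T1), if it contains a non-trivial group in case $n=0$, and if it satisfies (T2) in case $1\le n<\infty$. For groups this agrees with the terminology of \cite{asgeometry}; see Section~\ref{examples}.

Throughout, $\#$ denotes a new letter and $o=\#^\om$.

\begin{Lemma}\label{marker}
Let $\pv W\subseteq\pv{LG}$ have right depth $n$ and satisfy {\rm(T1)}. If $n=0$, assume that $\pv W$ contains a non-trivial group. Let $u=paq$, where the sets $c(p)$, $\{a\}$, $c(q)$ are pairwise disjoint. If $ou=_{\pv W}ov$, then $v=p_1aq_1$ for some $p_1,q_1$ with $op_1=_{\pv W}op$.
\end{Lemma}

\begin{proof}
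Take new letters $b,d$ and put $X=[o,(ubo)^\om]$ and $Y=[o,(vdo)^\om]$. The graph $X\cap Y$ is connected, contains $o$ and $ou$, and has no edge labelled $b$.

It must have an edge labelled $a$. If $n\ge1$, this is because the property that the last letter of a vertex lies in $c(aq)$ distinguishes $ou$ from $o$, and changes along an edge of $X$ only if the label is $a$ or $b$. If $n=0$, use instead the number of occurrences of $a$ modulo the order of a non-trivial cyclic group in $\pv W$.

Let $(\rho,a)$ be such an edge. Let $\theta$ be the continuous endomorphism which sends $b$ and $d$ to $o(uo)^{\om-1}$ and fixes the other letters. Over $\pv W$ it sends $oubo$ and $ovdo$ to $o$. Since $(\rho,a)$ lies in $X$, we get $\theta(\rho)=op$. Since it lies in $Y$, we get $\theta(\rho)=op_1$ for some factorization $v=p_1aq_1$.
\end{proof}

\subsection{Pseudoidentities of power pseudovarieties}
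Let $\mathfrak P(S)$ be the semigroup of non-empty subsets of $S$, and let $\pv{P'V}$ be generated by all $\mathfrak P(S)$ with $S\in\pv V$. If $\pv V$ contains a non-trivial monoid then $\pv{P'V}=\pv{PV}$ \cite[Lemma 5.1]{almeidapower}. Otherwise each $S\in\pv V$ satisfies an identity $x_1\cdots x_kyz_1\cdots z_k=x_1\cdots x_kz_1\cdots z_k$, and so does $\mathfrak P(S)$. The monoids in $\pv{PV}$ are then semilattices. Consequently,
\begin{equation}\label{prime}
\pv J\subseteq\pv{PV}\quad\text{implies}\quad\pv{P'V}=\pv{PV}.
\end{equation}

A surjection of alphabets $\pi:B\to A$ extends to $\Omega_B\to\Omega_A$. We call the elements of $\pi^{-1}(u)$ the \emph{lifts} of $u$. For a given $\pv V$, write $u\preceq v$ if, for every such $\pi$, each lift of $u$ is equal over $\pv V$ to some lift of $v$. The next lemma is a profinite form of the description of $\pv{PV}$ by letter-to-letter images of languages, due to Reutenauer and Straubing; see \cite[Chapter 11]{almeida}.

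\begin{Lemma}\label{lifts}
The pseudovariety $\pv{P'V}$ satisfies $u=v$ if and only if $u\preceq v\preceq u$. Letter-to-letter images of $\pv V$-recognizable languages are $\pv{P'V}$-recognizable.
\end{Lemma}

\begin{proof}
Given $\pi$ and $\beta:\Omega_B\to S\in\pv V$, define $\alpha:\Omega_A\to\mathfrak P(S)$ on letters by $\alpha(a)=\beta(\pi^{-1}(a))$. Then $\alpha(u)=\beta(\pi^{-1}(u))$ for words and, by continuity and compactness, for pseudowords. Every $\alpha:\Omega_A\to\mathfrak P(S)$ arises in this way, with $B=\{(a,s)\mid s\in\alpha(a)\}$. This proves the `if' part and the assertion on languages. Conversely, if $\pv{P'V}$ satisfies $u=v$, a given lift of $u$ agrees with some lift of $v$ under any given $\beta$. By compactness, one lift of $v$ serves for all $\beta$.
\end{proof}

For $0\le n\le\infty$ consider the pair of pseudoidentities
\begin{equation}\tag{I$_n$}
x^\om yz=x^\om yz(x^\om z)^\om,\qquad zyx^\om=(zx^\om)^\om zyx^\om,
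\end{equation}
where $z$ stands for $z_1\cdots z_n$ if $n$ is finite and for $z_1^\om$ if $n=\infty$. The pair (I$_0$) says that idempotents are central. Each (I$_n$) implies (I$_\infty$). The latter fails in $B_2$ and in the non-trivial left zero and right zero semigroups with an identity adjoined. It therefore implies membership in $\pv{DS}\cap\pv{LBG}$. A pseudovariety $\pv W\subseteq\pv{LG}$ of depth $n$ always satisfies (I$_n$).

\begin{Lemma}\label{reduce}
Let $\pv V\subseteq\pv{DS}\cap\pv{LBG}$ and $\pv W=\pv V\cap\pv{LG}$. If $g$ is an idempotent pseudoword, $c(uv)\subseteq c(g)$ and $u=_{\pv W}v$, then $gu=_{\pv V}gv$ and $ug=_{\pv V}vg$. Moreover, $\pv J\malc\pv V=\pv J\malc\pv W$.
\end{Lemma}

\begin{proof}
Evaluate in $S\in\pv V$. Since $S\in\pv{DS}$, the elements $\JJ$-above the value of $g$ form a subsemigroup $T$. It contains the values of the letters of $g$, and its minimal ideal $J$ contains the value of $g$.

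For an idempotent $e\in T$, the minimal ideal $eJe$ of $eTe$ lies in $\pv{BG}$, so it is a group. Let $e'$ be its identity. For $x\in J$, the element $e(xe)^\om$ is an idempotent of $eJe$, whence $xe=xe(xe)^\om=xe'$. So all idempotents of the semigroup of right translations of $J$ by elements of $T$ lie in its minimal ideal. That semigroup therefore belongs to $\pv W$, which gives $gu=gv$ in $S$. The other equality is dual.

In particular, $x=_{\pv W}y=_{\pv W}x^2$ implies $(xy)^\om x=_{\pv V}(xy)^\om=_{\pv V}y(xy)^\om$. The last assertion follows from \eqref{pw} and the remark after it.
\end{proof}

The next lemma is our source of pseudoidentities for $\pv{PV}$.

\begin{Lemma}\label{insert}
Let $\pv V$ satisfy {\rm(I$_\infty$)} and let $\pv W=\pv V\cap\pv{LG}$ have right depth $n$. Let $p,w$ be infinite pseudowords with $pw=_{\pv W}p$, and let $q$ be a possibly empty pseudoword. Suppose that every letter of $w$ occurs infinitely often in $pq$. Then $pq\preceq pwq$ in each of the following cases:
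\begin{enumerate}
\item[(a)] $t_\infty(p)=t_\infty(w)$;
\item[(b)] $n<\infty$, the first pseudoidentity of {\rm(I$_n$)} holds in $\pv V$, and $t_n(p)$ has no repeated letter;
\item[(c)] $n<\infty$, the first pseudoidentity of {\rm(I$_n$)} holds in $\pv V$, and $w=w_1f$ with $f$ idempotent and $w_1=_{\pv W}f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A lift of $pq$ along $\pi:B\to A$ is a product $p'q'$ of lifts of $p$ and $q$. We factor $p'=p_0z'r'$ and put $z=\pi(z')$, $r=\pi(r')$, as follows. In cases (b) and (c), $z'=t_n(p')$ and $r'$ is empty. In case (a), $z'$ is idempotent and $w=w_0zr$ for some $w_0$. This is possible by compactness, because every finite suffix of $p'$ projects to a suffix of $w$.

Let $C$ be the set of letters occurring infinitely often in $p'q'$. We claim that there is an idempotent $g$, ending with $z'$, such that $C\subseteq c(g)$ and
\begin{equation}\label{guard}
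p_0z'\,m\,r'q'=_{\pv V}p_0z'\,gm\,r'q'\qquad\text{for every, possibly empty, }m.
\end{equation}
Ignoring the condition on $C$ at first, take $g=z'$ in case (a). In the other cases take $g=(hz')^\om$ for an idempotent factor $h$ of $p_0$. Next let $h$ be any idempotent factor of $p_0z'$ or of $r'q'$. By (I$_\infty$), formula \eqref{guard} remains true when $g$ is replaced by $g(hg)^\om=(gh)^\om g$. Finitely many such replacements prove the claim.

Choose a section $\sigma:A\to B$ of $\pi$ which maps $c(w)$ into $c(g)$. In case (b) we may also require $\sigma(z)=z'$. In case (c) write $f=f_0z$. Put
\[m=\begin{cases}
\sigma(zrw_0z)\,z'\,(\sigma(z)z')^{\om-1}&\text{in case (a)},\\
\sigma(w)&\text{in case (b)},\\
\sigma(w_1f_0)\,z'\,(\sigma(ff_0)z')^{\om-1}&\text{in case (c)}.
\end{cases}\]
Then $p_0z'mr'q'$ is a lift of $pwq$, and $c(m)\subseteq c(g)$.

We check that $gm=_{\pv W}g$. In case (a) we have $zrw=_{\pv W}zr$, hence $zrw_0z=_{\pv W}z$ and $m=_{\pv W}(\sigma(z)z')^\om$. In case (c) we have $m=_{\pv W}(\sigma(ff_0)z')^\om$. So in both cases $m$ is, over $\pv W$, an idempotent $\LL$-related to $g$. In case (b), $m$ fixes $\sigma(p)$, which is $\LL$-related to $g$.

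Lemma~\ref{reduce} now gives $gm=_{\pv V}g$. By \eqref{guard}, $p_0z'mr'q'=_{\pv V}p'q'$.
\end{proof}

\section{The main result}\label{result}

\subsection{Characterization of the solutions}

\begin{Thm}\label{main}
A pseudovariety $\pv V$ of finite semigroups satisfies $\pv{PV}=\pv J\malc\pv V$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\pv V=\pv S$;
\item[(ii)] $\pv V$ is aperiodic, satisfies {\rm(I$_0$)}, and contains a non-commutative monoid;
\item[(iii)] for some $n\in\{0,1,\dots,\infty\}$, $\pv V$ satisfies {\rm(I$_n$)} and $\pv V\cap\pv{LG}$ is arboreous of depth $n$.
\end{enumerate}
In case {\rm(ii)} one has $\pv{PV}=\pv J$, and in case {\rm(iii)} one has $\pv{PV}=\pv P(\pv V\cap\pv{LG})$.
\end{Thm}

We begin with the two inclusions needed for sufficiency.

\begin{Prop}\label{upper}
If $\pv V$ satisfies {\rm(I$_n$)} and $\pv W=\pv V\cap\pv{LG}$ has depth $n$, then $\pv{P'V}\subseteq\pv J\malc\pv W$.
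\end{Prop}

\begin{proof}
Let $x,y$ be infinite with $x=_{\pv W}y=_{\pv W}x^2$, and put $e=(xy)^\om$. Apply Lemma~\ref{insert}, case (a) if $n=\infty$ and case (c) otherwise. We obtain
\[e\preceq e\cdot x(yx)^\om=ex\preceq ex\cdot y(xy)^{\om-1}e=e.\]
So $\pv{P'V}$ satisfies $e=ex$ and, dually, $e=ye$. These are the pseudoidentities \eqref{pw}.
\end{proof}

\begin{Prop}\label{lower}
If $\pv W$ is arboreous of depth $n$, then $\pv J\malc\pv W\subseteq\pv{P'W}$.
\end{Prop}

\begin{proof}
Let $M\in\pv J\malc\pv W$ and $\alpha:\Omega_A\to M$. Extend $\alpha$ to the empty word by adjoining an identity. For a finite quotient $N$ of $F_{\pv W}(A\cup\{\#\})$ we define a finite category $\mathcal C_N$. Its objects are the vertices $oP$ of $\Gamma_N$ with $P\in A^*$. Its arrows are the paths between them with labels in $A^*$, subject to the following identification. Coterminal paths from $\rho$ with labels $u,v$ are identified if $\alpha(Pu)=\alpha(Pv)$ for all $P\in A^*$ such that $oP=\rho$ in $N$. By continuity, pseudowords also label arrows.

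\smallskip
1. \emph{For sufficiently fine $N$, the local monoids of $\mathcal C_N$ are $\JJ$-trivial.} By compactness it suffices to prove
\[\alpha(Pu^{\om+1})=\alpha(Pu^\om)\quad\text{and}\quad
\alpha(P(uv)^\om)=\alpha(P(vu)^\om)\]
for pseudowords $P,u,v$ over $A$, with $P$ possibly empty, such that $u$ and $v$ fix the vertex $oP$ of $\Gamma$. As $u^{\om+1}$ fixes a vertex, $u^{\om+1}=_{\pv W}u^\om$. This gives the first equality. For the second we may assume that $u$ and $v$ are infinite, replacing them by $(uv)^\om u$ and $v(uv)^\om$.

If $n=0$, then $u$ and $v$ are the same idempotent over $\pv W$, and we are done.

If $n=\infty$, then $P$ is infinite and $t_\infty(P)=t_\infty(u)=t_\infty(v)$. Write $P=P_0jq$, $u=u_0jq$, $v=v_0jq$ with $j$ idempotent. Both $\hat u=jqu_0j$ and $\hat v=jqv_0j$ equal $j$ over $\pv W$. The assertion follows, since $P(uv)^\om=P_0(\hat u\hat v)^\om q$ and $P(vu)^\om=P_0(\hat v\hat u)^\om q$.

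Let $1\le n<\infty$. Choose an admissible $N$ such that $\alpha$ maps the preimage in $\Omega_A$ of each idempotent of $N$ to a $\JJ$-trivial semigroup. Form a graph over $\Gamma_N$ whose vertices are the idempotent loops of $\mathcal C_N$. Over an edge $a$ put an edge $f\to f'$ if
\[fa=af',\qquad fat=f,\qquad tfa=f'\qquad\text{for some arrow }t.\]
The same relations then hold for paths in place of edges. Let $Z$ be the strongly connected component of the loop $(uv)^\om$ at $oP$. By passing through the $\om$-powers of the cyclic conjugates of $uv$, we see that $u$ labels a path in $Z$ from $(uv)^\om$ to $(vu)^\om$, and $v$ labels a path back. By (T2) it suffices to show that $Z$ is an unfolding.

So let $f_0\to\dots\to f_n$ and $g_0\to\dots\to g_n$ be paths in $Z$ over the same path $z=a_1\cdots a_n$, starting at $\rho$. Fix $i$, and put $z'=a_1\cdots a_i$, $z''=a_{i+1}\cdots a_n$. Since $Z$ is strongly connected, there are loops $x=f_ixg_i$ and $y=g_iyf_i$ with $xy=f_i$ and $yx=g_i$. By the relations above, each of the idempotents $f_i,g_i$ is represented by a path beginning with $z''$, and also by a path ending with $z'$. We may therefore represent $x$ and $y$ by paths $z''x_0z'$ and $z''y_0z'$, where $x_0,y_0$ have infinite labels.

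Now $zx_0$ and $zy_0$ are loops at $\rho$ with the same prefix of length $n$. Their values in $N$ are thus idempotents which are both $\LL$- and $\RR$-related, so they coincide. Hence $\alpha((zx_0zy_0)^\om)=\alpha((zy_0zx_0)^\om)$. Every word leading from $o$ to $\rho z'$ ends with $z'$, because $N$ is admissible. Since
\[z'(xy)^\om=(zx_0zy_0)^\om z',\qquad z'(yx)^\om=(zy_0zx_0)^\om z',\]
we obtain $f_i=(xy)^\om=(yx)^\om=g_i$ in $\mathcal C_N$. The two paths are equal.

\smallskip
2. \emph{For sufficiently fine $N$, the category $\mathcal C_N$ satisfies \eqref{knast}.} This step follows the method used for groups in \cite{asgeometry}. Let $x,y,s,t$ be pseudowords labelling paths of $\Gamma$ arranged as in \eqref{knast}, with $\rho=oP$. By compactness it suffices to verify \eqref{knast} for these in some $\mathcal C_N$. Take $N$ as in step 1, and put $X=[\rho,xy]$, $Y=[\rho,st]$, $e=(xy)^\om$, $f=(st)^\om$.

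For a vertex $\nu$ of $X_N$, cut $xy=w_1w_2$ at $\nu$ and let $e_\nu=(w_2w_1)^\om$. Two such cuts give $(bd)^\om$ and $(db)^\om$ for certain loops $b,d$ at $\nu$. So $e_\nu$ is a well-defined arrow of $\mathcal C_N$. For each edge $p:\nu\to\nu'$ of $X_N$, and hence for each path, we have $e_\nu p=pe_{\nu'}$ and $e_\nu pp^*=e_\nu$ for some arrow $p^*$. If $p$ is a loop, $\JJ$-triviality gives $e_\nu p=e_\nu=pe_\nu$. Consequently, for paths $p,p':\rho\to\nu$ and $q:\nu\to\rho$ in $X_N$,
\[ep'=epqp'=pe_\nu qp'=pe_\nu=ep.\]
Dually, $qf$ is the same for all paths $q:\nu\to\rho$ in $Y_N$.

For a vertex $\nu$ of $X_N\cap Y_N$ we may thus define $h(\nu)=epqf$, using any $p:\rho\to\nu$ in $X_N$ and any $q:\nu\to\rho$ in $Y_N$. An edge of $X_N\cap Y_N$ can be counted as part of $p$ or as part of $q$. Hence $h$ is constant on the components of $X_N\cap Y_N$. By (T1), $extf=h(\rho x)=h(\rho)=ef$.

\smallskip
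3. Suppose that $\pv{P'W}$ satisfies $u=v$, and let $u=u_0a_1u_1\cdots a_ku_k$ with $a_i\in A$. Lift the $2k+1$ factors to pairwise disjoint alphabets. By Lemma~\ref{lifts}, the resulting lift of $u$ equals some lift of $v$ over $\pv W$. Apply Lemma~\ref{marker} to the lift of $a_k$, then to the two prefixes so obtained and the lift of $a_{k-1}$, and so on. After projecting back to $A$ we have $v=v_0a_1v_1\cdots a_kv_k$ with
\[ou_0a_1\cdots u_{i-1}=_{\pv W}ov_0a_1\cdots v_{i-1}\qquad(1\le i\le k).\]
The same holds with $u$ and $v$ interchanged, and $u=_{\pv W}v$. Thus in every $\Gamma_N$ the paths from $o$ labelled $u$ and $v$ are coterminal and have the same finite subsequences of edges. Take $N$ as in step 2 and approximate $u,v$ by words. Knast's theorem shows that the two paths agree in $\mathcal C_N$. Taking $P$ empty gives $\alpha(u)=\alpha(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: sufficiency]
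Case (i) is trivial. In the other cases put $\pv W=\pv V\cap\pv{LG}$. By Lemma~\ref{reduce}, $\pv J\malc\pv V=\pv J\malc\pv W$. In case (iii) the two propositions give
\[\pv J\malc\pv W\subseteq\pv{P'W}\subseteq\pv{P'V}\subseteq\pv J\malc\pv W,\]
and \eqref{prime} applies.

In case (ii), $\pv W$ consists of nilpotent semigroups. It has depth $0$, and $\pv J\malc\pv W=\pv J$ by \eqref{pw}. Thus $\pv{P'V}\subseteq\pv J$. By \cite{mpmin}, a non-commutative pseudovariety of monoids contains a non-abelian group, or a two-element left or right zero semigroup with an identity adjoined, or the syntactic monoid of $\{ab\}$. So $\pv V$ contains the last of these. Hence equality over $\pv V$ preserves the property that given letters occur exactly once and in a given order. Lift the letters of a subword of $u$ to letters not used elsewhere. This shows that $u\preceq v$ forces every subword of $u$ to be a subword of $v$. By Simon's theorem, $\pv J\subseteq\pv{P'V}$, and \eqref{prime} applies again.
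\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: necessity]
Let $\pv V\ne\pv S$ satisfy \eqref{eq} and put $\pv W=\pv V\cap\pv{LG}$. By \eqref{prime}, $\pv{PV}=\pv{P'V}$. The dual of $\pv V$ also satisfies \eqref{eq}.

\smallskip
1. \emph{We have $\pv V\subseteq\pv{DS}\cap\pv{LBG}$.} Let $L\subseteq A^+$ be regular, $d\notin A$ and $C=A\cup\{d\}$. If $u=_{\pv V}v$, then $\pv J\malc\pv V$ satisfies $((du)^\om(dv)^\om)^\om=((dv)^\om(du)^\om)^\om$. It follows that
\begin{equation}\label{boot}
\text{if $C^*dL$ is $\pv{PV}$-recognizable, then $L$ is $\pv V$-recognizable.}
\end{equation}
In particular, $\pv{PV}\neq\pv S$. If $B_2\in\pv V$, then $\pv V$ contains every aperiodic Brandt semigroup $B_k$. The subsets of $B_k$ containing $0$ form a copy of the semigroup of binary relations on $k$ points, so we would have $\pv{PV}=\pv S$. Therefore $\pv V\subseteq\pv{DS}$.

Suppose that $\pv V\not\subseteq\pv{LBG}$. Up to duality, $\pv V$ then contains the two-element right zero semigroup with an identity adjoined. So $\pv V$ recognizes the content of a word and the order of the last occurrences of its letters. Consider the words over $C\cup\{a_1',\dots,a_k'\}$ in which $d,a_1',\dots,a_k'$ occur, with their last occurrences in this order. Their projections form the language $C^*dA^*a_1A^*\cdots a_kA^*$. By Lemma~\ref{lifts}, \eqref{boot} and Simon's theorem, $\pv J\subseteq\pv V$.

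Next, $C^*dA^*aaA^*$ is a letter-to-letter image of a language $C_0^*d_1A_2^*a_3a_4A_5^*$ whose six factors use disjoint alphabets. The latter language is piecewise testable. By \eqref{boot}, $A^*aaA^*$ is $\pv V$-recognizable. But for $A=\{a,b\}$ this language separates $(ab)^\om$ from $((ab)^\om(ba)^\om(ab)^\om)^\om$, contrary to $\pv V\subseteq\pv{DS}$.

By Lemma~\ref{reduce} we now have $\pv{PV}=\pv J\malc\pv W$.

\smallskip
2. \emph{The pseudovariety $\pv W$ has a right depth and a left depth.} Let $n$ be least such that $x^\om z_1\cdots z_n$ and $y^\om z_1\cdots z_n$ are $\LL$-related over $\pv W$, with $n=\infty$ if there is no such number. Infinite pseudowords with the same $t_n$ are then $\LL$-related over $\pv W$.

Conversely, let $u,v$ be infinite and $\LL$-related over $\pv W$, and let $k\le n$ be finite. For a letter $d$, the idempotents $e_1=(d^\om u)^\om$ and $e_2=(d^\om v)^\om$ are equal over $\pv W$. Hence $(e_2e_1)^\om\preceq(e_1e_2)^\om$. Lift the last $k$ letters of $(e_2e_1)^\om$ to new letters $z_1,\dots,z_k$, and let $w$ be a lift of $(e_1e_2)^\om$ which is equal to the result over $\pv V$. To prove $t_k(u)=t_k(v)$ it suffices to show that $w$ ends with $z_1\cdots z_k$.

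If it does not, then $w=w_0z$, where $z=z_{j+1}\cdots z_k$ for some $j\ge1$ and $w_0$ does not end with $z_j$. Substitute an arbitrary infinite pseudoword $p$ for $z_j$, and work over $\pv W$. If $z_j\notin c(w_0)$, we find that $pz\mathrel{\LL}w_0z$. Otherwise $w_0=w_1z_jw_2$ with $w_2$ non-empty and $z_j\notin c(w_2)$, and we find that $pz\mathrel{\LL}pw_2z$. As $p$ is arbitrary, iteration gives $pz\mathrel{\LL}pw_2^\om z\mathrel{\LL}w_2^\om z$. In both cases the $\LL$-class of $pz$ is independent of $p$. This is impossible, as $|z|<n$.

Thus $\pv W$ has right depth $n$. Dually it has a left depth $n'$. Passing to the dual if necessary, we assume $n\le n'$. Step 6 will show that $n=n'$, so all conclusions then apply to $\pv V$ itself.

\smallskip
3. \emph{The pseudovariety $\pv V$ satisfies {\rm(I$_\infty$)}.} We treat the first pseudoidentity of (I$_k$) for $k\in\{\infty,n\}$ simultaneously. One point, for $1\le k<\infty$, is postponed to step 5. If $\pv V\subseteq\pv{LG}$ the pseudoidentity is clear. So assume that $\pv V\not\subseteq\pv{LG}$. Then $\pv V$ contains the two-element semilattice, and equality over $\pv V$ preserves content.

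Let $z$ be as in (I$_k$), and obtain $d$ from $z$ by renaming each $z_i$ as $d_i$. The idempotents $e_1=(b^\om ad)^\om$ and $e_2=(b^\om d)^\om$ are equal over $\pv W$, so $(e_2e_1)^\om\preceq(e_1e_2)^\om$. Add new letters $y$ over $a$ and $z_i$ over $d_i$, and lift $(e_2e_1)^\om$ by replacing its suffix $ad$ with $yz$. In any lift of $(e_1e_2)^\om$, each $y$ is immediately preceded by $b$, and no $y$ follows the last $b$. Substituting $x^\om$ for $a$, $b$ and all $d_i$ gives
\begin{equation}\label{derived}
x^\om yz=_{\pv V}w_1x^\om w_2.
\end{equation}
Here $y\notin c(w_2)$, and $w_1$ is a limit of products of $x^\om$, $x^\om y$ and the $z_i$. By comparing contents, $y\in c(w_1)$.

If $k=0$, it follows that $x^\om yz$ is a factor of $w_1$. If $k=\infty$, we achieve the same by substituting $yz$ for $y$ in \eqref{derived} and multiplying on the right by $z$. This leaves the left side unchanged.

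Once $x^\om yz$ is a factor of $w_1$, we have $x^\om yz=_{\pv V}p\,x^\om yz\,q$ with $q$ infinite and $x\in c(q)$. Moreover $q$ is $\LL$-related to $x^\om yz$ over $\pv W$, and it ends with $z$. Iteration gives $x^\om yz=_{\pv V}x^\om yzq^\om$. By Lemma~\ref{reduce}, $q^\om(x^\om z)^\om=_{\pv V}q^\om$. The first pseudoidentity of (I$_k$) follows. For $k=\infty$ we have not used $n\le n'$, so the second one follows by duality.

\smallskip
4. \emph{The pseudovariety $\pv W$ satisfies {\rm(T1)}.} As in the group case \cite{asgeometry}, a disconnected intersection will yield a semigroup violating an identity of Knast's type. Suppose that $X,Y$ are strongly connected closed subgraphs of $\Gamma_{\pv W}(A)$ and that $\rho_0,\rho_1$ lie in different components of $X\cap Y$. Choose infinite pseudowords labelling paths $x,s:\rho_0\to\rho_1$ and $y,t:\rho_1\to\rho_0$, with $x,y$ in $X$ and $s,t$ in $Y$.

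We may assume that $t_\infty(x)=t_\infty(s)$ and $t_\infty(y)=t_\infty(t)$. For $n=\infty$ this is automatic. For finite $n$, take new letters $d_0,d_1$ and put $\varepsilon_i=(d_it_n(\rho_i))^\om$ and $C_i=[\rho_i,\varepsilon_i]$. Consider a retraction onto $\Omega_A$ sending each $d_it_n(\rho_i)$ to an idempotent. A vertex of $C_i$ either has $d_i$ among its last $n$ letters or is sent to $\rho_i$ by the retraction. Hence $C_0$ and $C_1$ are disjoint, and $C_i$ meets $\Gamma_{\pv W}(A)$ only in $\rho_i$. Adding $C_0\cup C_1$ to both $X$ and $Y$ therefore leaves $\rho_0,\rho_1$ in different components of the intersection. Now append $\varepsilon_1$ to $x,s$ and $\varepsilon_0$ to $y,t$, and rename the enlarged alphabet $A$.

By Lemma~\ref{insert}(a), $\pv{PV}$ satisfies
\begin{equation}\label{switch}
(xy)^\om x(ts)^\om=(xy)^\om s(ts)^\om.
\end{equation}
Indeed, inserting $(yx)^{\om-1}ys$ after $(xy)^\om x$ turns the left side into the right side. Inserting $xt(st)^{\om-1}$ after $(xy)^\om$ turns the right side into the left side.

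Choose $N$ such that $\rho_0,\rho_1$ lie in different components of $X_N\cap Y_N$. Colour an edge of $\Gamma_N$ white if it is in $X_N\cap Y_N$, red if it is only in $X_N$, blue if it is only in $Y_N$, and black otherwise. A path has \emph{type} $0$ if it has a black edge, or a blue edge somewhere before a red one. The type of any other path records which of red and blue occur in it. If both occur, it also records the component, with respect to white edges, in which the last red edge ends.

Having the same type is a congruence on coterminal paths. The types of the loops at a vertex form a $\JJ$-trivial monoid, since multiplication can change a type only by adding a colour or by producing $0$. Let $M$ be the quotient of $A^+$ in which two words are identified if, from every vertex, they label coterminal paths of the same type. From $\rho_0$, the two sides of \eqref{switch} label paths whose types record the components of $\rho_1$ and $\rho_0$, respectively. So $M\notin\pv{PV}$.

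We reach a contradiction by showing that $M\in\pv J\malc\pv W$. Let $u,v$ be infinite with $u=_{\pv W}v=_{\pv W}u^2$, and let $\varepsilon$ be their value in $N$. As $n\le n'$, we can write $u=zu'$ and $v=zv'$, where $z$ has length $n$ if $n$ is finite and length $|N|$ otherwise. For any vertex $\rho$ of $\Gamma_N$, the vertices $\rho z$ and $\rho\varepsilon z$ are $\LL$-related and have the same product with $u'$. So they are equal. A product of $u$'s and $v$'s therefore labels a path from $\rho$ composed of the four paths
\begin{equation}\label{shape}
\rho\xrightarrow{z}\rho z,\qquad
\rho z\xrightarrow{u'}\rho\varepsilon,\qquad
\rho z\xrightarrow{v'}\rho\varepsilon,\qquad
\rho\varepsilon\xrightarrow{z}\rho z.
\end{equation}
Each of $(uv)^\om u$, $(uv)^\om$, $v(uv)^\om$ can be written $U_1uU_2$, where $U_1,U_2$ are pseudowords in $u,v$ having $(uv)^\om$ as a factor. Its path consists of $z$, a loop at $\rho z$, the path $u'$, and a loop at $\rho\varepsilon$. By $\JJ$-triviality, the two loops have the types of $(u'zv'z)^\om$ and $(uv)^\om$ in all three cases. Hence $M$ satisfies \eqref{pw} for $\pv W$.

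\smallskip
5. \emph{The pseudovariety $\pv V$ satisfies the first pseudoidentity of {\rm(I$_n$)}.} Only the case $1\le n<\infty$ remains. By step 4 we may apply Lemma~\ref{marker} to \eqref{derived} and the letter $z_n$. As $\pv W$ has right depth $n$, the right side of \eqref{derived} has the factor $yz_1\cdots z_n$. This factor lies within $w_1$. So $x^\om yz$ is a factor of $w_1$, which completes the argument of step 3.

\smallskip
6. \emph{We have $n=n'$.} Suppose that $n<n'$. Take distinct letters $a,b,d,k$, and put $z=d^n$, $p=k^\om z$, $f=(bz)^\om$ and $q=((az)^\om f)^\om$. By Lemma~\ref{insert}(c),
\[pq\preceq pfq\preceq pqfq=pq.\]
The language $L=k^+za\{a,b,d\}^*$ separates $pq$ from $pfq$, so it is not $\pv{PV}$-recognizable.

On the other hand, the three terms in an instance of \eqref{pw} for $\pv W$ have the same content and the same prefix of length $n+1$. If the content is $\{k\}$ or omits $k$, these data determine their value in the syntactic semigroup of $L$. Otherwise all three values are zero. Thus $L$ is $\pv J\malc\pv W$-recognizable, a contradiction.

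So $\pv W$ has depth $n$. By step 5 and its dual, $\pv V$ satisfies (I$_n$).

\smallskip
7. \emph{If $1\le n<\infty$, then $\pv W$ satisfies {\rm(T2)}.} We need three properties of an unfolding $Z\to\Gamma_N$.

First, distinct edges with a common initial vertex, or with a common terminal vertex, have distinct images. This is seen by extending them to paths of length $n$. In particular, words act on $Z$ as partial maps.

Second, the semigroup $M$ of these partial maps lies in $\pv J\malc\pv W$. Indeed, each of the paths \eqref{shape} has length at least $n$, so at most one path of $Z$ lies over it. For each of $(uv)^\om u$, $(uv)^\om$, $v(uv)^\om$, a path of $Z$ with that label starts over $\rho$ exactly if all four paths of $Z$ exist and fit together at single vertices over $\rho z$ and $\rho\varepsilon$. Its endpoints are then the same in the three cases.

Third, let $w$ label a path $\eta\to\eta'$ in $Z$. Choose a non-empty word $t$ labelling a path back, and put
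\begin{equation}\label{inverse}\bar w=t(wt)^{\om-1}.\end{equation}
Then $\bar w$ labels a path $\eta'\to\eta$. Since $N$ is admissible, the idempotent $w\bar w$ fixes all vertices of $\Gamma$ having the same image in $\Gamma_N$ as $\eta$. The same holds for $\bar ww$ and $\eta'$.

Now let $u,\rho,\xi,\xi'$ be as in (T2). Assume first that $t_n(\rho)$ has no repeated letter, and put $e=u\bar u$. Both $u$ and $\bar u$ fix $\rho$, so Lemma~\ref{insert}(b) gives $e\preceq eu\preceq eu\bar u=e$. As $M\in\pv{PV}$, we conclude that $\xi=\xi e=\xi eu=\xi'$.

This settles $n=1$. For $n\ge2$ we transform any counterexample into one of the kind just excluded. Suppose that edges $\eta\to\xi$ and $\eta'\to\xi'$ have the same image, with label $a$. Then $\eta\ne\eta'$. Form $\bar a$ for the second edge. The pseudoword $au\bar a$ fixes $\rho\bar a$ and leads from $\eta$ to $\eta'$, so we have another counterexample. Since $Z$ is an unfolding, this move can be made fewer than $n$ times in succession. We may therefore assume that no edge ending at $\xi$ has the same image as an edge ending at $\xi'$.

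Take new letters $y_1,\dots,y_{n-1},d,d'$, and put $y=y_1\cdots y_{n-1}$ and $z=t_n(\rho)$. Attach to $Z$ a new cycle labelled $ydz$ at $\xi$ and a new cycle labelled $yd'z$ at $\xi'$. Assign values in $N$ to the new letters so that $\rho ydz=\rho yd'z=\rho$ in $N$. This is possible because $\rho=\rho_0z$ for some $\rho_0$ in the $\RR$-class of $\rho y$. Pair this evaluation with the map onto the free $\pv D_n$-semigroup on the enlarged alphabet. We obtain an admissible $N'$ such that $\Gamma_N\subseteq\Gamma_{N'}$ and the enlarged graph maps to $\Gamma_{N'}$.

The enlarged graph is an unfolding. It still has the first property above, so a path is determined by its image and any one of its vertices. Images of new edges differ from images of old ones. Each edge on the segments $dz$ and $d'z$ is the only edge with its image. A path of length $n$ which contains new edges, but none on these segments, contains an old edge ending at $\xi$ or $\xi'$ followed by an edge labelled $y_1$. The image of that old edge determines which of $\xi,\xi'$ it enters.

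Form $\bar y$ for the path $y$ starting at $\xi$. Then $\bar yuy$ fixes $\rho y$ and leads from $\xi y$ to $\xi'y\ne\xi y$. Since $t_n(\rho y)$ has no repeated letter, this is a contradiction.

\smallskip
8. We have proved (iii), unless $n=0$ and $\pv W$ contains no non-trivial group. In that case $\pv V$ is aperiodic and has central idempotents. Suppose that all monoids in $\pv V$ are commutative. Then $eS$ is commutative for each idempotent $e$ of each $S\in\pv V$. So $S$ satisfies $x_1\cdots x_kyz=x_1\cdots x_kzy$ for $k=|S|$, and so does $\mathfrak P(S)$. Hence $\pv{PV}$ satisfies $x^\om yz=x^\om zy$, which fails in $\pv J$. This contradiction proves (ii).
\end{proof}

\subsection{Explicit families of solutions}\label{examples}
Let $\pv H$ be a non-trivial pseudovariety of groups. In \cite{asgeometry}, $\pv H$ is called arboreous if any two vertices of each $\Gamma_{\pv H}(A)$ lie in a smallest connected closed subgraph, and this is shown to be equivalent to $\pv J*\pv H=\pv J\malc\pv H$. That condition clearly implies (T1). Conversely, (T1) implies $\pv{PH}=\pv J\malc\pv H$ by Theorem~\ref{main}, and hence $\pv J*\pv H=\pv J\malc\pv H$. So the two notions agree.

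We next show that every depth occurs. Since $\pv{CS}=\pv G*\pv D_1$, the case $n=1$ of the following theorem is the main theorem of \cite{auinger}. Apart from the first inclusion, the proof adapts the arguments of that paper.

\begin{Thm}\label{chain}
For $1\le n<\infty$,
\begin{align*}
\pv P(\pv G*\pv D_n)&=\pv J\malc(\pv G*\pv D_n)=\pv{BG}\malc(\pv K_n\vee\pv D_n)\\
&=\pv{ER}\malc\pv D_n\cap\pv{EL}\malc\pv K_n=\pv{BG}*\pv D_n.
\end{align*}
\end{Thm}

\begin{proof}
We show that each term is contained in the next, and the last in the first.

1. The first inclusion follows from Proposition~\ref{upper}.

2. By \cite{pinweil}, the third term is defined by $(ef)^\om=(fe)^\om$, where $e,f$ range over idempotent pseudowords with the same prefix and the same suffix of length $n$. Such $e,f$ are equal over $\pv G*\pv D_n$.

3. Similarly, $\pv{ER}\malc\pv D_n$ is defined by $(ef)^\om=(ef)^\om e$ for idempotents $e,f$ with $t_n(e)=t_n(f)$. The two sides form a right zero semigroup and have the same prefix and suffix of length $n$. So they are equal over the third term. The argument for $\pv{EL}\malc\pv K_n$ is dual.

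4. Let $M$ belong to the fourth term. Consider the derived category of the canonical relational morphism from $M$ to a free $\pv D_n$-semigroup. Non-trivial local monoids occur only at words $z$ of length $n$. Their non-identity idempotents are represented by idempotent pseudowords $e,f$ with $ze=e'z$ and $zf=f'z$, where $e',f'$ are idempotents. Here $e,f$ end with $z$ and $e',f'$ begin with $z$. In $M$ we have
\[z(ef)^\om=z(ef)^\om e=e'(f'e')^\om z=(f'e')^\om z=z(fe)^\om.\]
So the local monoids lie in $\pv{BG}$. As $\pv{BG}$ is local (see \cite{auinger}), the derived category theorem \cite{tilson} gives $M\in\pv{BG}*\pv D_n$.

5. In a wreath product $G\wr T$, the non-empty subsets with constant second coordinate form a semigroup which maps onto $\mathfrak P(G)\wr T$; compare \cite{asdivisions}. Therefore $\pv{BG}*\pv D_n=\pv{PG}*\pv D_n\subseteq\pv P(\pv G*\pv D_n)$.
\end{proof}

Taking the union over $n$ gives $\pv{PLG}=\pv J\malc\pv{LG}=\pv{LBG}$. For finite $n\ge2$ the pseudovariety $\pv G$ cannot be replaced by a smaller one.

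\begin{Prop}\label{allgroups}
If $\pv W$ is arboreous of depth $n$ and $2\le n<\infty$, then $\pv G\subseteq\pv W$.
\end{Prop}

\begin{proof}
Let $G$ be a finite group. Take letters $a_1,a_2$, $z_1,\dots,z_{n-1}$, $b_k$ and $d_{g,h}$ for $g,h,k\in G$. Put $z=z_1\cdots z_{n-1}$. Let $N$ be the free $\pv D_n$-semigroup, so that the vertices of $\Gamma_N$ are the words of length $n$. Consider the subgraph formed by the edges $E_{i,k}:a_iz\to zb_k$ and the paths $zb_k\to a_iz$ labelled $d_{g,h}a_iz$.

Replace each of the vertices $a_iz$ and $zb_k$ by copies indexed by $G$. Let the paths involving $d_{g,h}$ start at copies with index $g$ and end at copies with index $h$. Replace $E_{1,k}$ by edges from index $h$ to index $h$, and $E_{2,k}$ by edges from index $h$ to index $hk$, for all $h\in G$. Only the edges $E_{i,k}$ have been multiplied, and no two of them are consecutive. Since $n\ge2$, the resulting graph $Z$ is an unfolding.

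Start at the copy $h$ of $a_1z$. Follow $E_{1,1}$ forwards, $E_{2,1}$ backwards, $E_{2,k}$ forwards and $E_{1,k}$ backwards, using \eqref{inverse} for the backward moves. This gives a pseudoword $w_{h,k}$ leading to the copy $hk$ of $a_1z$. In $\Gamma$, a backward move acts as the inverse of the bijection between $\LL$-classes given by the forward move. So the action of $w_{h,k}$ on the $\LL$-class with suffix $a_1z$ does not depend on $h$.

Let $\rho$ be an idempotent of that class and $H$ its maximal subgroup. Put $\gamma_k=\rho w_{h,k}\in H$. Suppose that the closed subgroup of $H\times G$ generated by the pairs $(\gamma_k,k)$ contains $(\rho,g)$. By compactness, some infinite pseudoword then fixes $\rho$ and leads in $Z$ from the copy $1$ of $a_1z$ to the copy $g$. By (T2), $g=1$. Thus $G$ is a continuous image of a closed subgroup of $H$, and $G\in\pv W$.
\end{proof}

At depth $1$ there are many more solutions. For a finite completely simple semigroup $N$ and a prime $p$, let $N^{(p)}$ consist of the pairs $(f,s)$ with $f:N\to\mathbb Z_p$ and $s\in N$, multiplied by
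\[(f,s)(g,t)=(r\mapsto f(r)+g(rs),\ st).\]
The first component of $(f,s)^\om$ is $r\mapsto f(r)-f(rs^\om)$. It follows that $N^{(p)}$ satisfies $x^{\om+1}=x$ and $(xyx)^\om=x^\om$, so it is completely simple.

\begin{Cor}\label{cs}
Let $\pv{RB}\subseteq\pv Q\subseteq\pv{CS}$. Then $\pv{PQ}=\pv J\malc\pv Q$ if and only if $\pv Q$ satisfies {\rm(T1)} and {\rm(T2)}. This is the case if, for every $N\in\pv Q$, there is a prime $p$ with $N^{(p)}\in\pv Q$.
\end{Cor}

\begin{proof}
The first assertion is contained in Theorem~\ref{main}. For the second, note that $N^{(p)}$ can count the traversals of any given edge of $\Gamma_N$ modulo $p$. So if $N^{(p)}\in\pv Q$, a closed path of $\Gamma$ traverses each edge of $\Gamma_N$ zero times modulo $p$. For $n=1$ an unfolding is injective on edges, so a path over it in an unfolding has the same property. Such a path is closed, which proves (T2).

Coterminal paths of $\Gamma$, one in $X$ and one in $Y$, have the same edge counts modulo $p$. The edges with non-zero count therefore lie in $X_N\cap Y_N$. They connect the two endpoints if these are distinct, since the counts are balanced at every other vertex. This proves (T1).
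\end{proof}

A pseudovariety of groups $\pv H$ is \emph{locally extensible} if for each $G\in\pv H$ there is a prime $p$ with $\mathbb Z_p\wr G\in\pv H$. If $G$ is a maximal subgroup of $N$, the subgroups of $N^{(p)}$ embed in direct powers of $\mathbb Z_p\wr G$. So Corollary~\ref{cs} contains \Kad's equality $\pv P(\pv{CS}(\pv H))=\pv J\malc\pv{CS}(\pv H)$ for locally extensible $\pv H$ \cite{kad21}. It also applies to pseudovarieties not of the form $\pv{CS}(\pv H)$. An example is the class of completely simple semigroups whose idempotents generate a subsemigroup in which all subgroups are $p$-groups.

\begin{Cor}\label{hdn}
Let $\pv H$ be a non-trivial pseudovariety of groups. Then $\pv H*\pv D_n$ satisfies \eqref{eq} if and only if
\begin{enumerate}
\item[(a)] $\pv H$ is arboreous, in case $n=0$ or $n=\infty$;
\item[(b)] $\pv H$ is arboreous and $\pv H*\pv D_1=\pv{CS}(\pv H)$ satisfies {\rm(T2)}, in case $n=1$;
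\item[(c)] $\pv H=\pv G$, in case $2\le n<\infty$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (c) follows from Theorems~\ref{main} and~\ref{chain} and Proposition~\ref{allgroups}. For (a) and (b) it suffices to show that $\pv W=\pv H*\pv D_n$ satisfies (T1) if and only if $\pv H$ does.

Let $n$ be finite and fix a vertex $\rho$ of $\Gamma_{\pv W}(A)$. Send $\rho u$ to the product, in $F_{\pv H}(A^{n+1})$, of the consecutive factors of length $n+1$ of $t_n(\rho)u$. By the standard description of equality over $\pv H*\pv D_n$ \cite[Chapter 10]{almeida}, the vertex $\rho u$ determines, and is determined by, this product together with $t_n(\rho u)$. The product itself determines $t_n(\rho u)$, by counting factors modulo a prime. So each component of $\Gamma_{\pv W}(A)$ embeds in $\Gamma_{\pv H}(A^{n+1})$, and (T1) passes from $\pv H$ to $\pv W$. The case $n=\infty$ follows, since each finite quotient $N$ lies in some $\pv H*\pv D_k$ with $k$ finite.

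Conversely, let $\pv W$ satisfy (T1). The substitution $a\mapsto oao$ induces a homomorphism $\theta$ from $F_{\pv H}(A)$ to the maximal subgroup of $F_{\pv W}(A\cup\{\#\})$ at $o$. Erasing $\#$ is a left inverse of $\theta$. Let $X,Y$ be strongly connected closed subgraphs of $\Gamma_{\pv H}(A)$. Replace each vertex $g$ by $\theta(g)$ and each edge $(g,a)$ by $[\theta(g),oao]$. This gives strongly connected closed subgraphs $X',Y'$ of $\Gamma_{\pv W}(A\cup\{\#\})$. Erasing $\#$ maps the connected graph $X'\cap Y'$ onto a subgraph of $X\cap Y$ which contains all its vertices. Hence $X\cap Y$ is connected.
\end{proof}

We do not know whether (T2) follows from (T1) at depth $1$, and in particular whether it can be omitted from part (b). At each finite depth $n\ge2$ it does not follow: $\pv G_p*\pv D_n$ satisfies (T1) but not (T2).

\end{document}
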